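\documentclass[aps]{revtex4}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{slashed}
\begin{document}
\title{Amplitude reconstruction and an optimal charge asymmetry in $e^{+}e^{-}\rightarrow\pi^{+}\pi^{-}\gamma$ at the $\phi$ resonance.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\noindent We study the unpolarized $e^{+}e^{-}\rightarrow\pi^{+}\pi^{-}\gamma$ process at lowest order in $\alpha$, with no model for the final state radiation. We show that the angular distribution, even within tight cuts, fixes the modulus of the pion form factor and, relative to its phase, the three complex final state amplitudes up to two signs. For generic regular amplitudes only complex conjugation survives. We also show that for soft photons the forward-backward asymmetry loses the leading interference between initial state radiation and the scalar amplitude. We construct the counting asymmetry with the largest response to this interference. With the KLOE cuts, and to leading order in the photon energy, its response at the $f_{0}(980)$ is 18 times that of the forward-backward asymmetry.
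\end{abstract}
\maketitle

\section{Introduction}

\noindent Radiative $\phi$ decays are one of the main probes of the $\sigma$ and $f_{0}(980)$ mesons. In $e^{+}e^{-}\rightarrow\pi^{+}\pi^{-}\gamma$ the decay amplitude is part of the final state radiation (FSR). It interferes with the initial state radiation (ISR), so its phase is in principle observable \cite{BKM,CGK}. The KLOE collaboration measured the dipion spectrum and the forward-backward asymmetry with $6.7\times10^{5}$ large angle events \cite{KLOE}. FSR is also a model dependent background in radiative return measurements of the pion form factor $F_{\pi}$ \cite{PSV}.

\noindent FSR is described by three complex functions $f_{i}$ \cite{Dubinsky}, and the usual procedure is to compute them in a model and compare the resulting asymmetry with data \cite{CGK,PSV,Isidori,Roca}. Gallegos, Lucio, Moreno and Napsuciale \cite{GLMN} did so for four models of the scalar amplitude. Three of them agree with data: Unitarized Chiral Perturbation Theory, the Linear Sigma Model, and the Kaon Loop Model with an energy dependent phase. Their discrimination was left open. Later work has provided dispersive amplitudes \cite{Moussallam,Hoid} and structure dependent radiative corrections \cite{Petit,Carloni,Fang}, but predictions for the asymmetry still rest on modeled $f_{i}$ \cite{Carloni}.

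\noindent Some model independent results are known. The cross section has been written in terms of the $f_{i}$ \cite{Dubinsky} and of helicity amplitudes \cite{PireSong}. For the crossed reaction $e\gamma\rightarrow e\pi\pi$, Diehl, Gousset and Pire \cite{DGP} showed that azimuthal moments give the real parts of the three amplitudes relative to $F_{\pi}$. Binner, K\"{u}hn and Melnikov \cite{BKM} noticed that the photon polar distribution distinguishes ISR from FSR. Ginzburg \cite{Ginzburg} suggested that a transverse asymmetry could be useful in our reaction, and BaBar measured an azimuthal charge asymmetry at much higher energy \cite{BaBar}.

\noindent In this paper we solve the inverse problem. We find all the amplitudes, including their imaginary parts and $|F_{\pi}|$, that produce a given unpolarized angular distribution, and the necessary and sufficient conditions for such amplitudes to exist. We then show that near the $f_{0}(980)$ the observable used in \cite{GLMN} adds little information on the scalar amplitude to that contained in the mass spectrum. We give the best counting asymmetry to replace it and calculate the gain in closed form. To our knowledge these results are new.

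\noindent Section II fixes the notation. In section III we derive the angular distribution, invert it and construct the optimal asymmetry. Section IV evaluates the gain for the KLOE cuts, and section V contains our conclusions.

\section{General formalism}

\noindent We study the reaction
\begin{equation}
e^{-}(p_{1})\,e^{+}(p_{2})\rightarrow\pi^{+}(p_{+})\,\pi^{-}(p_{-})\,\gamma(k,\epsilon)
\end{equation}
for unpolarized beams, at lowest order in $\alpha$ and to all orders in the strong interaction. The photon is detected away from the beam and the electron mass is neglected. As in \cite{Dubinsky,GLMN} we set $Q=p_{1}+p_{2}$, $q=p_{+}+p_{-}$, $l=p_{+}-p_{-}$, $s=Q^{2}$ and $t_{1,2}=-2p_{1,2}\cdot k$. For a real polarization vector, and with $F\equiv F_{\pi}(q^{2})$, the amplitude is the sum of
\begin{align}
M_{ISR}&=-\frac{e^{3}}{q^{2}}F\,T,\qquad
T=\overline{v}(p_{2})\left[\frac{\slashed{\epsilon}(\slashed{k}-\slashed{p}_{2})\slashed{l}}{t_{2}}+\frac{\slashed{l}(\slashed{p}_{1}-\slashed{k})\slashed{\epsilon}}{t_{1}}\right]u(p_{1}),\label{ISR}\\
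M_{FSR}&=\frac{e^{3}}{s}\,\overline{v}(p_{2})\gamma_{\mu}u(p_{1})\left(f_{1}\tau_{1}^{\mu\nu}+f_{2}\tau_{2}^{\mu\nu}+f_{3}\tau_{3}^{\mu\nu}\right)\epsilon_{\nu}.\label{FSR}
\end{align}
Equation (\ref{FSR}) is the most general form allowed by gauge invariance and the discrete symmetries \cite{Dubinsky}, with $f_{i}=f_{i}(s,k\cdot Q,k\cdot l)$ and
\begin{align}
\tau_{1}^{\mu\nu}&=k^{\mu}Q^{\nu}-g^{\mu\nu}k\cdot Q,\nonumber\\
\tau_{2}^{\mu\nu}&=k\cdot l\,(l^{\mu}Q^{\nu}-g^{\mu\nu}k\cdot l)+l^{\nu}(k^{\mu}k\cdot l-l^{\mu}k\cdot Q),\label{tau}\\
\tau_{3}^{\mu\nu}&=s\,(g^{\mu\nu}k\cdot l-k^{\mu}l^{\nu})+Q^{\mu}(l^{\nu}k\cdot Q-Q^{\nu}k\cdot l).\nonumber
\end{align}

\noindent We work in the center of mass frame and define
\begin{equation}
r=\frac{q^{2}}{s},\qquad\eta=\frac{E_{\gamma}}{\sqrt{s}}=\frac{1-r}{2},\qquad\kappa=k\cdot Q=\eta s,\qquad\beta=\sqrt{1-\frac{4m_{\pi}^{2}}{q^{2}}}.
\end{equation}
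The axes are attached to the final state. Axis 3 points along the photon, and axis 1 lies in the event plane on the side of the $\pi^{+}$. Let $z$ be the cosine of the angle between the $\pi^{+}$ and the photon in the dipion rest frame, and $y=\sqrt{1-z^{2}}$. The time and Cartesian components of $l$ are
\begin{equation}
(l_{0},l_{1},l_{2},l_{3})=\beta\sqrt{s}\left(-\eta z,\ \sqrt{r}\,y,\ 0,\ (1-\eta)z\right),\qquad k\cdot l=-\kappa\beta z.\label{l}
\end{equation}
The pair $(q^{2},z)$ labels a point of the Dalitz plot. The only other variable is the direction of the electron,
\begin{equation}
\mathbf{n}=(\sin\theta\cos\varphi,\ \sin\theta\sin\varphi,\ x),\qquad x=\cos\theta,\qquad t_{1,2}=-\kappa(1\mp x),
\end{equation}
where $\theta$ is also the polar angle of the photon with respect to the beam. Three body phase space gives
\begin{equation}
d\sigma=\frac{\alpha^{3}\eta\beta}{32\pi s^{2}}\,\mathcal{W}\,dq^{2}\,dz\,dx\,d\varphi,\qquad\overline{|M|^{2}}\equiv\frac{e^{6}}{2s}\,\mathcal{W}.\label{xsec}
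\end{equation}

\noindent To define asymmetries we fix $q^{2}$ and take an acceptance that is invariant under $\mathbf{n}\rightarrow-\mathbf{n}$. A \emph{counting asymmetry} assigns to each event a sign $w=\pm1$ which is odd under this reversal:
\begin{equation}
A_{w}=\frac{\Delta_{w}}{\mathcal{N}},\qquad\Delta_{w}=\int w\,\mathcal{W}\,dz\,dx\,d\varphi,\qquad\mathcal{N}=\int\mathcal{W}\,dz\,dx\,d\varphi.\label{asym}
\end{equation}
Up to the known factor in (\ref{xsec}), $\mathcal{N}$ is the mass spectrum. The forward-backward asymmetry $A_{FB}$ has $w=\mathrm{sign}(\cos\theta_{\pi^{+}})$. Ref. \cite{GLMN} uses the opposite overall sign.

\section{FSR without models}

\subsection{The angular distribution}

\noindent We first put the known cross section in a form that can be inverted. The lepton current is $\overline{v}\gamma^{\mu}u=(0,\mathbf{j})$, with $\mathbf{j}\cdot\mathbf{n}=0$ and spin average $\overline{j_{a}j_{b}^{\ast}}=\frac{s}{2}(\delta_{ab}-n_{a}n_{b})$. We take the photon polarized along axis $a=1$ or $a=2$, so that $\epsilon\cdot Q=0$ and $\epsilon\cdot l=-l_{a}$. Inserting (\ref{l}) in (\ref{tau}) gives $M_{FSR}=(e^{3}/s)(j_{1}h_{1}+j_{3}h_{3})$ for $a=1$ and $M_{FSR}=(e^{3}/s)j_{2}h_{2}$ for $a=2$, where
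\begin{align}
h_{2}&=\kappa\left(f_{1}+\kappa\beta^{2}z^{2}f_{2}+s\beta zf_{3}\right),\nonumber\\
h_{1}&=h_{2}-\kappa\beta^{2}q^{2}y^{2}f_{2},\label{h}\\
h_{3}&=-\kappa\beta s\sqrt{r}\,y\left(\beta zf_{2}+f_{3}\right).\nonumber
\end{align}
Up to phase conventions, the amplitudes for dipion helicity $0$, $1$ and $2$ are $H_{0}=(h_{1}+h_{2})/2$, $H_{1}=h_{3}/\sqrt{2}$ and $H_{2}=(h_{1}-h_{2})/2$.

\noindent For the ISR amplitude, the Dirac equation turns (\ref{ISR}) into
\begin{equation}
-\kappa\sin^{2}\theta\;T=2\sqrt{s}\,n_{a}\,\mathbf{j}\cdot\mathbf{l}+(1-x)\,\overline{v}\slashed{\epsilon}\slashed{k}\slashed{l}u+(1+x)\,\overline{v}\slashed{l}\slashed{\epsilon}\slashed{k}u.\label{T1}
\end{equation}
For a right-handed electron $\mathbf{j}=\sqrt{s}\,\xi_{-}^{\dagger}\boldsymbol{\sigma}\xi_{+}$, where $\mathbf{n}\cdot\boldsymbol{\sigma}\,\xi_{\pm}=\pm\xi_{\pm}$. In the chiral representation the two spinor products in (\ref{T1}) are $\kappa\,\xi_{-}^{\dagger}X\xi_{+}$ and $-\kappa\,\xi_{-}^{\dagger}X^{\dagger}\xi_{+}$, with
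\begin{equation}
X=\sigma_{a}(1+\sigma_{3})(\lambda+l_{1}\sigma_{1})=X_{0}+(\mathbf{b}+i\mathbf{b}^{\prime})\cdot\boldsymbol{\sigma},\qquad\lambda=l_{3}-l_{0}=\beta\sqrt{s}\,z.
\end{equation}
For $a=1$ we have $\mathbf{b}=(\lambda,0,-l_{1})$ and $\mathbf{b}^{\prime}=(0,-\lambda,0)$. For $a=2$ we have $\mathbf{b}=(0,\lambda,0)$ and $\mathbf{b}^{\prime}=(\lambda,0,-l_{1})$. The number $X_{0}$ drops out because $\xi_{-}^{\dagger}\xi_{+}=0$, and the relation $\mathbf{n}\cdot\boldsymbol{\sigma}\,\xi_{+}=\xi_{+}$ implies $i\,\mathbf{j}\cdot\mathbf{b}^{\prime}=\mathbf{j}\cdot(\mathbf{n}\times\mathbf{b}^{\prime})$. Hence
\begin{equation}
-\kappa\sin^{2}\theta\;T=2\sqrt{s}\;\mathbf{j}\cdot\left[n_{a}\mathbf{l}+\eta\left(\mathbf{n}\times\mathbf{b}^{\prime}-x\,\mathbf{b}\right)\right],
\end{equation}
and by parity the same holds for a left-handed electron. The vector in parentheses is $(0,0,xl_{1}-\lambda n_{1})$ for $a=1$ and $(-n_{2}l_{1},n_{1}l_{1},-\lambda n_{2})$ for $a=2$. From the first we may subtract $l_{1}\mathbf{n}$, since $\mathbf{j}\cdot\mathbf{n}=0$. The full amplitude is then $M=(e^{3}/s)\,\mathbf{j}\cdot\mathbf{U}_{a}$, with
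\begin{align}
\mathbf{U}_{1}&=(h_{1},0,h_{3})+\frac{F}{\sin\theta}\left(g_{1}\cos\varphi,\ -g_{2}\sin\varphi,\ g_{3}\cos\varphi\right),\nonumber\\
\mathbf{U}_{2}&=(0,h_{2},0)+\frac{F}{\sin\theta}\left(g_{1}\sin\varphi,\ g_{2}\cos\varphi,\ g_{3}\sin\varphi\right),\\
g_{1}&=\frac{2(1-\eta)\beta y}{\eta\sqrt{r}},\qquad g_{2}=\frac{2\beta y}{\sqrt{r}},\qquad g_{3}=\frac{2\beta z}{\eta}.\nonumber
\end{align}

\noindent The spin average gives $\mathcal{W}=\sum_{a}\left(|\mathbf{U}_{a}|^{2}-|\mathbf{n}\cdot\mathbf{U}_{a}|^{2}\right)$, that is
\begin{equation}
\mathcal{W}=P\,I+2\sum_{i=1}^{3}R_{i}K_{i}+\sum_{i=1}^{3}G_{ii}(1-n_{i}^{2})-2G_{13}\,n_{1}n_{3}.\label{W}
\end{equation}
All the hadronic information is in the eight real coefficients
\begin{equation}
P=|F|^{2},\qquad R_{i}=\mathrm{Re}(F^{\ast}h_{i}),\qquad G_{ij}=\mathrm{Re}(h_{i}^{\ast}h_{j}),\quad ij=11,22,33,13,\label{coef}
\end{equation}
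which do not depend on $\mathbf{n}$. The remaining functions are kinematical,
\begin{align}
I&=\frac{g_{1}^{2}+g_{2}^{2}+g_{3}^{2}-(g_{1}n_{1}+g_{3}n_{3})^{2}-g_{2}^{2}n_{2}^{2}}{\sin^{2}\theta},\nonumber\\
K_{1}&=\frac{g_{1}x^{2}\cos\varphi}{\sin\theta}+(g_{1}+g_{2})\sin\theta\sin^{2}\varphi\cos\varphi-g_{3}x\cos^{2}\varphi,\nonumber\\
K_{2}&=\frac{g_{2}\cos\varphi}{\sin\theta}-(g_{1}+g_{2})\sin\theta\sin^{2}\varphi\cos\varphi-g_{3}x\sin^{2}\varphi,\label{K}\\
K_{3}&=g_{3}\sin\theta\cos\varphi-x\left(g_{1}\cos^{2}\varphi-g_{2}\sin^{2}\varphi\right).\nonumber
\end{align}
As a check, $-2q^{2}\kappa(K_{1}+K_{2})$ equals the interference coefficient $A_{1}$ in Eq. (26) of \cite{Dubinsky}. Also, integrating the first term of (\ref{W}) over $z$ and $\varphi$ gives the standard ISR cross section
\begin{equation}
q^{2}\frac{d\sigma_{ISR}}{dq^{2}dx}=\frac{\alpha^{3}\beta^{3}|F|^{2}}{3s}\left[\frac{1+r^{2}}{(1-r)\sin^{2}\theta}-\frac{1-r}{2}\right].
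\end{equation}

\subsection{Measurement of the eight coefficients}

\noindent Fix an interior point of the Dalitz plot, so that $g_{1},g_{2}>0$. We show that \emph{the eight functions of $\mathbf{n}$ in (\ref{W}) are linearly independent on every nonempty open set of directions}.

\noindent These functions are real analytic on the sphere with the two poles removed, which is connected. A linear combination that vanishes on an open set therefore vanishes everywhere, and so do its even and odd parts under $\mathbf{n}\rightarrow-\mathbf{n}$. The $K_{i}$ are odd and the other five functions are even.

\noindent In the even part, $I$ behaves as $(g_{1}^{2}+g_{2}^{2})/\sin^{2}\theta$ for $\theta\rightarrow0$ while the other terms are bounded, so the coefficient of $I$ is zero. What is left is a combination of $n_{2}^{2}+n_{3}^{2}$, $n_{1}^{2}+n_{3}^{2}$, $n_{1}^{2}+n_{2}^{2}$ and $n_{1}n_{3}$, which are independent quadratic forms.

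\noindent For the odd part, suppose that $\sum c_{i}K_{i}=0$. The coefficient of $\cos3\varphi$ is $(c_{2}-c_{1})(g_{1}+g_{2})\sin\theta/4$, hence $c_{1}=c_{2}$. The coefficient of $\cos2\varphi$ is then $-c_{3}(g_{1}+g_{2})x/2$, hence $c_{3}=0$. Finally
\begin{equation}
K_{S}\equiv K_{1}+K_{2}=\frac{(g_{2}+g_{1}x^{2})\cos\varphi}{\sin\theta}-g_{3}x\label{KS}
\end{equation}
is not identically zero, so $c_{1}=0$. This last step is the timelike counterpart of the azimuthal analysis in \cite{DGP}, and it completes the proof.

\noindent The result applies to the KLOE selection at every interior point of the Dalitz plot that passes the photon energy cut. Indeed, when $\mathbf{n}$ is close to the normal of the event plane, all three particles are close to $90^{\circ}$ and the event is accepted.

\noindent The coefficients can now be projected out with the method of optimal observables \cite{optimal}. Write (\ref{W}) as $\mathcal{W}=\sum_{m=1}^{8}C_{m}B_{m}(\mathbf{n})$ and choose any positive continuous reference distribution $\mathcal{W}_{0}$. The matrix $\Gamma_{mm^{\prime}}=\int B_{m}B_{m^{\prime}}\mathcal{W}_{0}^{-1}\,dx\,d\varphi$, integrated over the acceptance, is positive definite by the independence just shown. Therefore
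\begin{equation}
C_{m}=\sum_{m^{\prime}}(\Gamma^{-1})_{mm^{\prime}}\int\frac{B_{m^{\prime}}}{\mathcal{W}_{0}}\,\mathcal{W}\,dx\,d\varphi.\label{moments}
\end{equation}
The right hand side is a weighted sum over events, and the choice of $\mathcal{W}_{0}$ affects only its statistical error. One of the $C_{m}$ is $|F_{\pi}|^{2}$, which is thus obtained with no FSR contamination, whatever the $f_{i}$ are and also when the pion angles are restricted.

\subsection{Reconstruction of the amplitudes}

\noindent Assume $P>0$ and write $F^{\ast}h_{i}=R_{i}+iY_{i}$. In terms of the measured quantities $D_{ij}=PG_{ij}-R_{i}R_{j}$, the definition of $G_{ij}$ in (\ref{coef}) is equivalent to
\begin{equation}
Y_{1}^{2}=D_{11},\qquad Y_{2}^{2}=D_{22},\qquad Y_{3}^{2}=D_{33},\qquad Y_{1}Y_{3}=D_{13}.\label{Y}
\end{equation}
These equations have real solutions if and only if
\begin{equation}
D_{11}\geq0,\qquad D_{22}\geq0,\qquad D_{33}\geq0,\qquad D_{11}D_{33}=D_{13}^{2}.\label{test}
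\end{equation}
Each solution gives $h_{i}=(R_{i}+iY_{i})/F^{\ast}$, and (\ref{h}) is inverted by
\begin{equation}
f_{2}=\frac{h_{2}-h_{1}}{\kappa\beta^{2}q^{2}y^{2}},\qquad f_{3}=-\frac{h_{3}}{\kappa\beta s\sqrt{r}\,y}-\beta zf_{2},\qquad f_{1}=\frac{h_{2}}{\kappa}-\kappa\beta^{2}z^{2}f_{2}-s\beta zf_{3}.\label{inverse}
\end{equation}
Thus (\ref{test}) is the complete set of model independent constraints at a point of the Dalitz plot. Its last relation ties the charge odd to the charge even part of the distribution, and no choice of $f_{i}$ can violate it.

\noindent The solutions of (\ref{Y}) differ only by the two independent sign changes
\begin{equation}
Y_{2}\rightarrow-Y_{2},\qquad(Y_{1},Y_{3})\rightarrow-(Y_{1},Y_{3}).\label{signs}
\end{equation}
We conclude that \emph{the unpolarized distribution determines $F,f_{1},f_{2},f_{3}$ up to a common phase and the signs (\ref{signs}), and determines nothing more}. Applying both changes amounts to complex conjugation. Applying only the first exchanges the imaginary parts of $F^{\ast}H_{0}$ and $F^{\ast}H_{2}$, so a helicity two amplitude can imitate the scalar signal at any single point.

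\noindent Regularity in $z$ removes this last ambiguity. At fixed $q^{2}$, call a solution regular if the $h_{i}$ are continuous for $|z|\leq1$, differentiable for $|z|<1$, and satisfy $h_{1}=h_{2}$ at $z=1$. The last condition is angular momentum conservation, which forbids helicity two for collinear pions. Suppose that the true solution is regular and generic, meaning that $Y_{1}$ and $Y_{2}$ have only simple zeros and do not vanish at $z=1$.

\noindent Let $\widetilde{Y}_{i}$ be another regular solution. The ratio $\widetilde{Y}_{2}/Y_{2}=\pm1$ is constant between consecutive zeros of $Y_{2}$. It cannot change across a simple zero, since $\widetilde{Y}_{2}$ would have a kink there. Hence $\widetilde{Y}_{2}=\varepsilon_{2}Y_{2}$ for all $z$, with a fixed sign $\varepsilon_{2}$, and likewise $\widetilde{Y}_{1}=\varepsilon_{1}Y_{1}$. The last equation in (\ref{Y}) and continuity give $\widetilde{Y}_{3}=\varepsilon_{1}Y_{3}$. At $z=1$ we have $Y_{1}=Y_{2}\neq0$ and $\widetilde{Y}_{1}=\widetilde{Y}_{2}$, so $\varepsilon_{1}=\varepsilon_{2}$.

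\noindent Therefore \emph{the only regular solutions are the true amplitudes and their complex conjugates}. In particular, the data fix the modulus of the $S$ wave $\frac{1}{2}\int H_{0}\,dz$, and its phase relative to $F$ up to a sign. This requires no truncation of the partial wave series and no model for the bremsstrahlung or the $\rho\pi$ contribution.

\subsection{The scalar contribution}

\noindent The four models of \cite{GLMN} share the tree level terms (bremsstrahlung and double resonance), which we label by $(0)$. They differ by a contribution to $f_{1}$ that is independent of $z$. From here on we take $F$ and the tree level terms as known, as in \cite{GLMN}, and leave that contribution arbitrary:
\begin{equation}
f_{1}=f_{1}^{(0)}+\Sigma(q^{2})/\kappa,\qquad f_{2,3}=f_{2,3}^{(0)}.
\end{equation}
By (\ref{h}), $h_{1,2}=h_{1,2}^{(0)}+\Sigma$ and $h_{3}=h_{3}^{(0)}$. Only the odd terms of (\ref{W}) contribute to $\Delta_{w}$, and only the even ones to $\mathcal{N}$. Thus
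\begin{align}
\Delta_{w}&=\Delta_{w}^{(0)}+2\chi_{w}\,\mathrm{Re}(F^{\ast}\Sigma),&\chi_{w}&=\int wK_{S}\,dz\,dx\,d\varphi,\label{Delta}\\
\mathcal{N}&=\mathcal{N}^{(0)}+2\,\mathrm{Re}(\Lambda^{\ast}\Sigma)+\mathcal{N}_{S},&\mathcal{N}_{S}&=|\Sigma|^{2}\int(1+x^{2})\,dz\,dx\,d\varphi,\label{N}
\end{align}
where $\Lambda$ depends only on the tree level terms.

\noindent For a measured $A_{w}\neq0$, the equation $A_{w}\mathcal{N}=\Delta_{w}$ describes a circle in the complex $\Sigma$ plane. Unless this circle degenerates to a point, a single asymmetry leaves a continuum of scalar amplitudes at each $q^{2}$, however precise the data are. If the spectrum is also used and $\chi_{w}\neq0$, the line (\ref{Delta}) meets the circle (\ref{N}) in at most two points.

\noindent The moments (\ref{moments}) select one of them. Subtracting the tree level values, we have
\begin{equation}
Z_{1}\equiv R_{2}-R_{2}^{(0)}=\mathrm{Re}(F^{\ast}\Sigma),\qquad Z_{2}\equiv\tfrac{1}{4}\left(G_{11}-G_{22}-G_{11}^{(0)}+G_{22}^{(0)}\right)=\mathrm{Re}(H_{2}^{(0)\ast}\Sigma),
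\end{equation}
and, whenever the denominator is not zero,
\begin{equation}
\Sigma=i\,\frac{FZ_{2}-H_{2}^{(0)}Z_{1}}{\mathrm{Im}(F^{\ast}H_{2}^{(0)})}.\label{Sigma}
\end{equation}
In this case even the complex conjugation is resolved. For scalar QED bremsstrahlung $f_{2}^{(0)}=-2F_{\pi}(s)/[\kappa^{2}(1-\beta^{2}z^{2})]$ \cite{Dubinsky}, so the denominator is proportional to the sine of the phase difference between $F_{\pi}(s)$ and $F_{\pi}(q^{2})$. Equation (\ref{Sigma}) is therefore least useful close to the end of the spectrum.

\subsection{The optimal asymmetry}

\noindent The measured value of $\Delta_{w}$ is a difference of two Poisson counts, so its variance is the same for all $w$. The statistical error of $\mathrm{Re}(F^{\ast}\Sigma)$ obtained from (\ref{Delta}) is then proportional to $1/|\chi_{w}|$. The same is true of the shift caused by a given error in $\Delta_{w}^{(0)}$. Since $|\chi_{w}|\leq\int|K_{S}|\,dz\,dx\,d\varphi\equiv\chi_{S}$, the largest response in any acceptance is that of
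\begin{equation}
A_{S}=\frac{N(K_{S}>0)-N(K_{S}<0)}{N(K_{S}>0)+N(K_{S}<0)}.\label{AS}
\end{equation}
We call $\mathcal{G}=\chi_{S}/|\chi_{FB}|$ its gain over the forward-backward asymmetry.

\noindent To express $K_{S}$ in laboratory variables, let $l_{L}$ be the component of $\mathbf{l}=\mathbf{p}_{+}-\mathbf{p}_{-}$ along the electron beam, and $l_{T}$ its component along the transverse momentum of the photon. Then $l_{3}=xl_{L}+l_{T}\sin\theta$ and $l_{1}\cos\varphi/\sin\theta=l_{L}-l_{T}\cot\theta$. Using $(1-\eta)^{2}=r+\eta^{2}$, Eq. (\ref{KS}) becomes
\begin{equation}
K_{S}=\frac{2}{r\eta\sqrt{s}}\left[-l_{T}\cot\theta\left(1-\frac{\eta^{2}\sin^{2}\theta}{1-\eta}\right)+\eta\,l_{L}\left(1+\frac{\eta x^{2}}{1-\eta}\right)\right].\label{KSlab}
\end{equation}
The longitudinal term, to which $A_{FB}$ responds, carries an extra factor $\eta=E_{\gamma}/\sqrt{s}$. This factor is $0.038$ at the $f_{0}(980)$. For soft photons $A_{S}$ counts the sign of $-l_{T}\cos\theta$, and becomes a transverse asymmetry of the kind suggested in \cite{Ginzburg}.

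\noindent Without cuts on the pions the comparison can be made exactly. At fixed $\theta$ the unit vector $\mathbf{e}=(y\cos\varphi,y\sin\varphi,z)$ covers the sphere with measure $dz\,d\varphi$. We have $K_{S}=\mathbf{c}\cdot\mathbf{e}$ and $2\,\mathbf{p}_{+}\cdot\mathbf{n}/\sqrt{s}=\mathbf{d}\cdot\mathbf{e}-\eta x$, with
\begin{equation}
\mathbf{c}=\frac{2\beta}{\eta\sqrt{r}}\left(\frac{x^{2}+\eta\sin^{2}\theta}{\sin\theta},\ 0,\ -\sqrt{r}\,x\right),\qquad\mathbf{d}=\beta\left(\sqrt{r}\sin\theta,\ 0,\ (1-\eta)x\right).
\end{equation}
These vectors satisfy
\begin{equation}
\mathbf{c}\cdot\mathbf{d}=2\beta^{2},\qquad\mathbf{d}^{2}=\beta^{2}(r+\eta^{2}x^{2}),\qquad\mathbf{c}^{2}=\frac{4\beta^{2}}{\eta^{2}r}\left(\cot^{2}\theta+\eta^{2}\sin^{2}\theta\right).
\end{equation}
We integrate over $\mathbf{e}$ with the polar axis along $\mathbf{d}$ for $\chi_{FB}$, and along $\mathbf{c}$ for $\chi_{S}$. With $[t]_{+}=\max(t,0)$, the result is
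\begin{equation}
\frac{d\chi_{FB}}{dx}=\frac{4\pi\beta}{\sqrt{r+\eta^{2}x^{2}}}\left[1-\frac{\eta^{2}x^{2}}{\mathbf{d}^{2}}\right]_{+},\qquad\frac{d\chi_{S}}{dx}=\frac{4\pi\beta}{\eta\sqrt{r}}\sqrt{\cot^{2}\theta+\eta^{2}\sin^{2}\theta}.
\end{equation}
The first expression is at most $4\pi\beta/\sqrt{r}$, and the second is at least $4\pi\beta|\cot\theta|/(\eta\sqrt{r})$. Integrating over $\theta_{0}<\theta<180^{\circ}-\theta_{0}$ we obtain, for every $q^{2}$,
\begin{equation}
\mathcal{G}\geq\frac{1-\sin\theta_{0}}{\eta\cos\theta_{0}},\label{bound}
\end{equation}
which is $(\sqrt{2}-1)/\eta$ for $\theta_{0}=45^{\circ}$.

\section{Numerical results}

\noindent We now impose the KLOE cuts as implemented in \cite{GLMN}, $45^{\circ}<\theta_{\gamma},\theta_{\pi^{+}}<135^{\circ}$, and expand in $\eta$, as is appropriate in the $f_{0}$ region. All the numbers below are evaluations of closed formulas.

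\noindent Let $\mu=\cos\theta_{\pi^{+}}$ and let $\psi$ be the azimuth of the $\pi^{+}$ around the beam, measured from the photon. The cosine of the laboratory angle between these two particles is $\zeta=x\mu+\sin\theta\sqrt{1-\mu^{2}}\cos\psi$. The dipion recoils against the photon with velocity $\eta/(1-\eta)$, and the corresponding boost gives
\begin{equation}
\frac{2|\mathbf{p}_{+}|}{\sqrt{s}}=\beta(1-\eta)-\eta\zeta+O(\eta^{2}),\qquad dz\,d\varphi=J\,d\mu\,d\psi,\qquad J=1-\frac{2\eta\zeta}{\beta}+O(\eta^{2}).
\end{equation}
Inserting $\mathbf{l}=2\mathbf{p}_{+}+\mathbf{k}$ in (\ref{KSlab}) we find, uniformly in the acceptance,
\begin{equation}
JK_{S}=\frac{2}{r\eta}\left\{-\cot\theta\sqrt{1-\mu^{2}}\cos\psi\,\left[\beta(1-\eta)-3\eta\zeta\right]-\eta x+\eta\beta\mu+O(\eta^{2})\right\}.\label{JK}
\end{equation}
The term of order $1/\eta$ disappears from the average over $\psi$,
\begin{equation}
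\frac{1}{2\pi}\int JK_{S}\,d\psi=2\beta\mu+x(1-3\mu^{2})+O(\eta).\label{average}
\end{equation}
We integrate over $|x|,|\mu|<1/\sqrt{2}$, using (\ref{average}) for $\chi_{FB}$ and the modulus of (\ref{JK}) for $\chi_{S}$. With $\int|\cot\theta|\,dx=2-\sqrt{2}$ and $\int\sqrt{1-\mu^{2}}\,d\mu=(\pi+2)/4$ we get
\begin{equation}
\chi_{FB}=2\sqrt{2}\,\pi\beta+O(\eta),\qquad\chi_{S}=\frac{2\beta}{\eta}(2-\sqrt{2})(\pi+2)+O(1),\label{chis}
\end{equation}
and therefore
\begin{equation}
\mathcal{G}=\frac{(\sqrt{2}-1)(1+2/\pi)}{\eta}\left[1+O(\eta)\right]\simeq0.68\,\frac{\sqrt{s}}{E_{\gamma}}.\label{gain}
\end{equation}

\begin{table}[ht]
\begin{tabular}{|c|c|c|c|}\hline
$\sqrt{q^{2}}$ (MeV) & $\eta$ & Photon cut only, Eq. (\ref{bound}) & Photon and $\pi^{+}$ cuts, Eq. (\ref{gain})\\\hline
$900$ & $0.110$ & $\geq3.7$ & $6$\\
$940$ & $0.075$ & $\geq5.5$ & $9$\\
$960$ & $0.057$ & $\geq7.3$ & $12$\\
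$980$ & $0.038$ & $\geq10.9$ & $18$\\
$1000$ & $0.019$ & $\geq21.8$ & $36$\\\hline
\end{tabular}
\caption{Gain $\mathcal{G}$ of $A_{S}$ over $A_{FB}$ at $\sqrt{s}=1019.5$ MeV. The third column is an exact bound. The fourth has relative corrections of order $\eta$.}
\label{table}
\end{table}

\noindent Table \ref{table} lists the gain in the $f_{0}$ region. These formulas have the following consequences:

\begin{itemize}
\item At $980$ MeV, sorting the same events by the sign of (\ref{KSlab}) reduces the statistical error on the ISR-scalar interference by a factor of about $18$. To reach the same error with the forward-backward count would take about $300$ times more luminosity.

\item Let $\delta$ be the phase of $\Sigma/F$ and let $\mathcal{N}_{I}$ be the ISR part of $\mathcal{N}$. At leading order $I=(2\beta/\eta)^{2}(1-\mu^{2})/\sin^{2}\theta$, so that
\begin{equation}
\mathcal{N}_{I}=\frac{10\sqrt{2}\,\pi}{3}\ln(1+\sqrt{2})\left(\frac{2\beta|F|}{\eta}\right)^{2},\qquad\mathcal{N}_{S}=\frac{14\pi}{3}|\Sigma|^{2}.
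\end{equation}
Equations (\ref{Delta}) and (\ref{chis}) then give
\begin{align}
A_{FB}&=A_{FB}^{(0)}\frac{\mathcal{N}^{(0)}}{\mathcal{N}}+0.64\,\eta\,\frac{\sqrt{\mathcal{N}_{I}\mathcal{N}_{S}}}{\mathcal{N}}\cos\delta,\label{AFB}\\
A_{S}&=A_{S}^{(0)}\frac{\mathcal{N}^{(0)}}{\mathcal{N}}+0.44\,\frac{\sqrt{\mathcal{N}_{I}\mathcal{N}_{S}}}{\mathcal{N}}\cos\delta,
\end{align}
with relative corrections $O(\eta)$ to the two numerical coefficients. At $980$ MeV, $0.64\,\eta=0.024$.

\item The last term of (\ref{AFB}) is $O(\eta)$ however large the scalar amplitude is. Indeed, $\mathcal{N}=\mathcal{N}_{I}+\mathcal{N}_{F}$, where the FSR part $\mathcal{N}_{F}$ is a squared norm of the $h_{i}$. Set $\mathcal{N}_{F}/\mathcal{N}_{I}=t^{2}$ and $\mathcal{N}_{F}^{(0)}/\mathcal{N}_{I}=\varrho^{2}$. The triangle inequality gives $\sqrt{\mathcal{N}_{S}/\mathcal{N}_{I}}\leq t+\varrho$, hence
\begin{equation}
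\frac{\sqrt{\mathcal{N}_{I}\mathcal{N}_{S}}}{\mathcal{N}}\leq\frac{t+\varrho}{1+t^{2}}\leq\frac{\varrho+\sqrt{1+\varrho^{2}}}{2}.
\end{equation}
The ratio $\varrho$ does not depend on $\Sigma$, and it stays finite for $\eta\rightarrow0$ because both rates grow as $1/\eta^{2}$. Thus \emph{any two scalar models with the same mass spectrum have the same $A_{FB}$ up to $O(\eta)$}. To this accuracy, the agreement found in \cite{GLMN} in the $f_{0}$ region tests only the spectrum, and the phase added there to the kaon loop amplitude acts only through the term $\mathrm{Re}(\Lambda^{\ast}\Sigma)$ in (\ref{N}).

\item The gain increases if the same cut is also applied to the $\pi^{-}$, as in \cite{Roca}. We have $-\cos\theta_{\pi^{-}}=\mu+(2\eta/\beta)(x-\mu\zeta)+O(\eta^{2})$. The extra cut therefore removes a strip of width $(\eta/\beta)[x-\sin\theta\cos\psi]_{+}$ at $\mu=1/\sqrt{2}$, together with its image under $\mathbf{n}\rightarrow-\mathbf{n}$. The leading term of $\chi_{S}$ is unchanged, while by (\ref{JK}) $\chi_{FB}$ is shifted by
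\begin{equation}
2\sqrt{2}\int dx\,x\int d\psi\,\cos\psi\,[\cot\theta-\cos\psi]_{+}=-2\sqrt{2}\int dx\,x\,g(\cot\theta),
\end{equation}
where $g(t)=\arcsin t+t\sqrt{1-t^{2}}$. For $|t|\leq1$ we have $\pi/2\leq g(t)/t\leq2$, and $\int x\cot\theta\,dx=(\pi-2)/4$. The shift thus lies between $-1.62$ and $-1.26$, and the leading order gain at $980$ MeV becomes about $21$ to $22$.
\end{itemize}

\noindent We close with the limits of these results. We have not reanalyzed the KLOE events, so we do not decide which scalar model is correct. The reconstruction of section III\,C is a statement about the exact distribution. We have not estimated the statistics it needs, and $\Gamma$ becomes poorly conditioned when the range of photon angles is narrow. Finally, vacuum polarization is absorbed in $F$ and the $f_{i}$, but other radiative corrections modify (\ref{W}) and $\Delta_{w}^{(0)}$. In an application to data they must be included, for instance with the calculations of \cite{Petit,Carloni,Fang}, together with detector effects.

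\section{Summary and Conclusions}

\noindent We have determined what unpolarized $e^{+}e^{-}\rightarrow\pi^{+}\pi^{-}\gamma$ data can say about final state radiation at lowest order in $\alpha$, and how the scalar amplitude is best isolated in a counting asymmetry. Our results are the following:

\begin{itemize}
\item At each interior point of the Dalitz plot, any open range of beam directions gives exactly eight observables. One of them is $|F_{\pi}|^{2}$, free of FSR. Equation (\ref{test}) lists all the constraints they obey at that point.

\item These observables give the three complex functions $f_{i}$, relative to the phase of $F_{\pi}$, through Eqs. (\ref{Y}) and (\ref{inverse}). The pointwise ambiguity consists of two signs. For generic regular amplitudes it reduces to complex conjugation.

\item With known tree level terms, a single nonzero asymmetry only confines the scalar amplitude to a circle. The two moments in (\ref{Sigma}) determine it uniquely whenever $\mathrm{Im}(F_{\pi}^{\ast}f_{2}^{(0)})\neq0$.

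\item Near the $f_{0}(980)$ the forward-backward asymmetry is fixed by the tree level terms and the mass spectrum, up to terms of order $E_{\gamma}/\sqrt{s}$, for every scalar model.

\item The asymmetry $A_{S}$ of Eq. (\ref{AS}) has the largest response to the ISR-scalar interference among counting asymmetries. With the KLOE cuts its gain is $0.68\sqrt{s}/E_{\gamma}$ at leading order, about $18$ at the $f_{0}(980)$, and it can be measured with events already recorded.
\end{itemize}

\end{document}
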